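\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{main}{Main Theorem}
\newtheorem*{mres}{Main Result}
\newtheorem*{flagthm}{Flag Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bO}{\mathbf{O}}
\newcommand{\KM}{\mathrm{K}^{\mathrm{M}}}
\newcommand{\conv}{\operatorname{Conv}}
\newcommand{\spn}{\operatorname{Span}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ord}{\operatorname{ord}}

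\begin{document}

\title[Affine Root Counting with Linked Coefficients]{Affine Root Counting with Linked Coefficients, in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the isolated roots, in any union of coordinate orbits of affine space, of a generic member of any torus-invariant linear family of square polynomial systems. Such families include systems with prescribed supports, vertically parametrized systems, and gradients. Our formulae hold in every characteristic, and give both the number of distinct roots and the multiplicity of each. On open regions the resulting counts are the best possible upper bounds, and we determine when the bound with multiplicities is attained. In characteristic $p$ the count of distinct roots appears to be new already in the setting of Bernshtein's Theorem: it is the mixed volume divided by the $p$-part of a greatest common divisor of determinants. We also obtain the least Milnor number of a polynomial with given support.

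Finally, we show that the upper bound has no convex geometric extension to regions which are not open. Finding the largest multiplicity at the origin for given supports is at least as hard as deciding whether an arbitrary system with integer coefficients has a solution in the ground field.
\end{abstract}

\maketitle

\section{Introduction}
We extend the convex geometric root counts for affine space in two directions. The coefficients of different equations may be linked, and the roots may be counted with or without multiplicity in any characteristic.

Affine versions of Bernshtein's Theorem \cite{Ber} were developed by, among others, Khovanskii \cite{Kho}, Huber and Sturmfels \cite{HS}, and Rojas \cite{Roj}. Our starting point is Main Theorem 1 of \cite{Roj}, a recursion for the generic number of roots, with multiplicity, in a union of coordinate orbits. It assumes that this number is finite, and identifies it as the maximum when the region is a complement of coordinate hyperplanes. The strongest result of this kind is due to Mondal \cite{Mon16}, \cite[Chap.~X]{Mon21}. It covers all supports and all open unions of orbits, and says exactly when the maximum is attained.\footnote{Mondal \cite{Mon16} also gives counterexamples to the Affine Point Theorem II of \cite{Roj}. None of our proofs depends on \cite{Roj}.} In all of these works the coefficients are independent. Linked coefficients have been treated more recently in the algebraic torus \cite{HR,FHP,Est,KKS,Che}, where mixed volume formulae are known in characteristic $0$.

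We first fix some notation. Throughout, $K$ is an algebraically closed field of characteristic $p\geq 0$. We write $[1..n]:=\{1,\ldots,n\}$, $\hat e_i$ for the standard basis vectors, and $\bO$ for the origin. For $J\subseteq[1..n]$, the \emph{orbit} $O_J\subseteq K^n$ is the set of points whose nonzero coordinates are exactly those indexed by $J$. A root is \emph{isolated} if it is isolated in the whole zero set in $K^n$. Its multiplicity is then the length of the local ring of the zero scheme.

\begin{dfn}
An $n\times N$ matrix $\Phi$ over $K[x_1,\ldots,x_n]$ is \emph{graded} if there are $a_1,\ldots,a_N,b_1,\ldots,b_n\in\Z^n$ such that each entry $\Phi_{ij}$ is a scalar multiple, possibly zero, of $x^{a_j-b_i}$. For $c\in K^N$ we let $F_c$ be the $n\times n$ polynomial system $\Phi c$. A statement holds for \emph{generic} $c$ if it holds outside a proper algebraic subset of $K^N$.
\end{dfn}

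The families $\{F_c\}$ are precisely the finite-dimensional spaces of systems which are stable under a torus action of the form $F(x)\mapsto\diag(s^{b_i})F(sx)$. There are three basic cases.
\begin{enumerate}
\item Systems with support contained in $E=(E_1,\ldots,E_n)$. The columns are the $x^e\hat e_i$ with $e\in E_i$, and all $b_i=\bO$. We call this the \emph{ordinary} case.
\item Systems $\sum_j c_jx^{a_j}v_j$ with fixed vectors $v_j\in K^n$. Again all $b_i=\bO$. These are known as vertically parametrized, engineered, or vector-valued systems.
\item Gradients of polynomials with a prescribed support. Here $b_i=\hat e_i$.
\end{enumerate}

\begin{mres}
For every graded matrix and every orbit we find the number of isolated roots of a generic $F_c$, and their multiplicities, in terms of mixed volumes and determinants. No finiteness hypothesis is needed. For an open union of orbits the totals, with and without multiplicity, are the maxima over all $c$, and we describe the $c$ which attain the first maximum. For the closed orbit $\{\bO\}$, even in the ordinary case, the maximum can encode any system of equations over $\Z$.
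\end{mres}

The precise statements are Main Theorems 1--3 of section \ref{sec:sum}. Section \ref{sec:ex} has examples, section \ref{sec:back} lists the facts we quote, and the last two sections contain the proofs. One tool may be useful elsewhere: the Flag Theorem of section \ref{sub:flag} computes the inseparable degree of any generically finite dominant map to affine space given by monomials in linear forms.

\section{Summary of the Main Results}\label{sec:sum}

\subsection{Explicit Formulae}
We attach three numbers to an orbit. The first two depend only on the restriction of $\Phi$ to that orbit. The mixed volume $\cM$ in $\R^r$ is normalized by $\cM(P,\ldots,P)=r!\,\mathrm{Vol}(P)$. We extend it multilinearly to formal differences of polytopes, and set it equal to $1$ when $r=0$.

\begin{dfn}\label{dfn:conf}
A \emph{configuration} $\cA$ is a list of pairs $(v_j,a_j)$, $j\in[1..N]$, with the $v_j$ in a $K$-vector space and $a_j\in\Z^r$. It is \emph{square} if the $v_j$ span a space of dimension $r$. In that case let $\Delta_i$ be the convex hull of the sums $a_{j_1}+\cdots+a_{j_i}$ for which $v_{j_1},\ldots,v_{j_i}$ are linearly independent, and put
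\[ \cM(\cA):=\cM(\Delta_1,\Delta_2-\Delta_1,\ldots,\Delta_r-\Delta_{r-1}). \]
A \emph{circuit chain} is an ordered partition $(C_1,C_2,\ldots)$ of $[1..N]$ such that each family $(v_j)_{j\in C_i}$ is minimally dependent modulo the span of the vectors in the earlier blocks. Each block raises the rank by $|C_i|-1$. So, choosing $j_i\in C_i$, we get exactly $r$ vectors $a_j-a_{j_i}$ with $j\in C_i\setminus\{j_i\}$. Up to sign, their determinant does not depend on the $j_i$. Let $g(\cA)$ be the greatest common divisor of these determinants over all circuit chains. When $\cM(\cA)>0$, let $q(\cA)$ be the largest power of $p$ dividing $g(\cA)$, or $1$ if $p=0$.
\end{dfn}

The expression $\cM(\cA)$ is due to Esterov \cite{Est} and to Kaveh, Khovanskii, and Spink \cite{KKS}. Corollary \ref{cor:insep} will show that $q(\cA)$ is finite.

\begin{dfn}
For $J\subseteq[1..n]$ let $1_J$ be the 0-1 vector with support $J$. Let $v^J_j$ be the $j$th column of $\Phi(1_J)$, let $a^J_j$ be the projection of $a_j$ to $\Z^J$, and let $r_J$ be the rank of $\Phi(1_J)$. Write $\cA_J$ for the configuration of pairs $(v^J_j,a^J_j)$. If $r_J=|J|$, put $\cM_J:=\cM(\cA_J)$ and, when this is positive, $q_J:=q(\cA_J)$.
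\end{dfn}

The third number measures $\Phi$ in the directions transverse to $O_J$. Suppose $r_J=|J|$ and $m:=n-|J|>0$. Set $x_k=1$ for $k\in J$ and call the other variables $y_1,\ldots,y_m$. After reordering rows and columns, $\Phi$ becomes a block matrix $\left(\begin{smallmatrix}A&B\\ C&D\end{smallmatrix}\right)$, with $A$ of size $|J|\times|J|$ and invertible at $y=\bO$. Since $\det A$ is a single term, it is a nonzero constant. Hence
\[ \Psi:=D-CA^{-1}B \]
has polynomial entries. It is graded, by the projections of the same $a_j$ and $b_i$, and $\Psi(\bO)=0$ because $r_J=|J|$.

\begin{dfn}\label{dfn:mu}
Let $d\geq1$ bound the degrees of the entries of $\Psi$, and fix an integer $\delta>d^m$. Let $\Psi^+$ be the graded matrix obtained by appending to $\Psi$ the $m^2$ columns $y_k^\delta\hat e_i$. Let $\cA^+$ be its configuration on the orbit $(K^*)^m$. We put
\[ \mu_J:=\delta^m-\cM(\cA^+) \]
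if this number is less than $\delta$, and $\mu_J:=\infty$ otherwise. We also put $\mu_{[1..n]}:=1$. Call $J$ \emph{active} if $r_J=|J|$, $\cM_J>0$, and $\mu_J<\infty$.
\end{dfn}

By lemma \ref{lemma:trans} below, $\mu_J$ does not depend on the choices made.

\begin{main}
Let $\Phi$ be any graded matrix over $K$, and let $c$ be generic. If $J$ is not active, $F_c$ has no isolated root in $O_J$. If $J$ is active, $F_c$ has exactly $\cM_J/q_J$ roots in $O_J$, and each is isolated of multiplicity $q_J\mu_J$. So for any union of orbits $W$, the numbers of isolated roots in $W$, with and without multiplicity, are
\[ \cN(\Phi;W):=\sum_J\cM_J\,\mu_J \qquad\text{and}\qquad \cD(\Phi;W):=\sum_J\frac{\cM_J}{q_J}, \]
where $J$ runs over the active sets with $O_J\subseteq W$. If $W$ is open, these two numbers are also the maxima of the respective counts over all $c\in K^N$.
\end{main}

\begin{rem}\label{rem:ordinary}
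When all $b_i=\bO$, the condition $\mu_J<\infty$ just says that $r_{J'}\geq|J'|$ for all $J'\supseteq J$ (see remark \ref{rem:rank}). In the ordinary case, $r_J$ is the number of $E_i$ meeting $\R^J$, and $\cM_J$ is the mixed volume of the nonempty sets $E_i\cap\R^J$. The first sum is then the formula which Mondal attributes to Khovanskii \cite[Theorem X.4]{Mon21}. In that case the passage to a transverse system and the padding by pure powers also appear in work of Herrero, Jeronimo, and Sabia \cite{HJS}. What we add is the case of linked coefficients outside the torus, and the factor $q_J$.
\end{rem}

We have not found even the following special case in the literature.

\begin{cor}\label{cor:bern}
Suppose $p>0$, and let $E_1,\ldots,E_n$ be supports whose convex hulls have mixed volume $\cM(E)>0$. Let $q$ be the largest power of $p$ dividing every determinant $\det(e_1-e'_1,\ldots,e_n-e'_n)$ with $e_i,e_i'\in E_i$. A generic system with support $E$ has exactly $\cM(E)/q$ distinct roots in $(K^*)^n$, each of multiplicity $q$. No system with support contained in $E$ has more distinct isolated roots there.
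\end{cor}

The Milnor number of a polynomial at $\bO$ is the multiplicity of $\bO$ as a root of its gradient, or $\infty$ if this root is not isolated.

\begin{cor}\label{cor:milnor}
Let $E_0$ be a nonempty finite set of exponents of total degree between $2$ and $d+1$, and let $\delta>d^n$. Let $\cA$ consist of the pairs $(\bar a,a)$ for $a\in E_0$, where $\bar a$ is the image of $a$ in $K^n$, and the pairs $(\hat e_i,\hat e_i+\delta\hat e_k)$ for $i,k\in[1..n]$. Some polynomial with support in $E_0$ has finite Milnor number at $\bO$ if and only if $\delta^n-\cM(\cA)<\delta$. In that case the least such Milnor number is $\delta^n-\cM(\cA)$.
\end{cor}

Kushnirenko \cite{Kou} bounds Milnor numbers from below by the Newton number. Mondal \cite{Mon16}, \cite[Chap.~XI]{Mon21} does so by giving the partial derivatives independent coefficients. In characteristic $p$ both bounds can be far from the minimum, as section \ref{sub:grad} shows.

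\subsection{A Criterion for Exactness}
\begin{dfn}\label{dfn:limit}
For $c\in K^N$ and $J\subseteq[1..n]$, let $Z_J(c)\subseteq(\Pro^1_K)^n$ be the set of limits $\lim_{t\to0}t^w\zeta$, taken over all $w\in\Z^J$ and $\zeta\in O_J$ such that
\begin{equation}\label{eq:init}
\sum_{j\,:\,w\cdot a^J_j=s}c_j\zeta^{a^J_j}v^J_j\ \in\ \spn\{v^J_j \mid w\cdot a^J_j<s\}\qquad\text{for all } s\in\Z.
\end{equation}
Here $t^w\zeta$ has coordinates $t^{w_k}\zeta_k$ for $k\in J$, and $0$ elsewhere. Call $J$ \emph{degenerate} if $r_J<|J|$, or if $r_J=|J|$ and $\cM_J=0$.
\end{dfn}

Only finitely many systems \eqref{eq:init} occur. In the ordinary case they are the initial term systems of the restriction of $F_c$ to $O_J$.

\begin{main}
Let $W$ be an open union of orbits and let $c\in K^N$. Then $F_c$ has exactly $\cN(\Phi;W)$ isolated roots in $W$, counting multiplicities, if and only if every active $J$ with $O_J\subseteq W$ satisfies
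\begin{itemize}
\item[(a)] $Z_J(c)\subseteq W$, and
\item[(b)] $Z_J(c)\cap Z_{J'}(c)=\emptyset$ for every degenerate $J'$.
\end{itemize}
\end{main}

Criteria of this type were proved by Mondal \cite{Mon16,Mon21} in the ordinary case, and by Checa \cite{Che} for linked coefficients when $W=(\C^*)^n$.

\subsection{Regions Which Are Not Open}
One would like the last sentence of Main Theorem 1 to hold for every union of orbits, but it fails for each $W$ which is not open. Indeed, there are then $J$ and $k$ with $O_J\subseteq W$ and $O_{J\cup\{k\}}\not\subseteq W$. Take the equations $c_ix_i+c_i'$ for $i\in J\cup\{k\}$ and $c_ix_i$ for the other $i$. The generic count in $W$ is $0$, while setting $c'_k=0$ gives $1$.

One might still hope for some other convex geometric formula for the maximum. Our last main theorem rules this out, already for $W=\{\bO\}$ and for the supports allowed in \cite{Roj}.

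\begin{main}
From any finite system $\Sigma$ of polynomial equations with integer coefficients one can construct, in polynomial time, supports $E=(E_1,\ldots,E_n)$ and an integer $B$ with the following properties over every algebraically closed field $K$.
\begin{enumerate}
\item A generic system with support $E$ has finitely many roots in $K^n$.
\item If $\bO$ is an isolated root of a system with support contained in $E$, its multiplicity is at most $B$.
\item The value $B$ occurs if and only if $\Sigma$ has a solution over $K$.
\end{enumerate}
\end{main}

Taking for $\Sigma$ the equation $h=0$ or $hX=1$, with $h$ a positive integer, we see that the characteristics in which $B$ occurs can form any finite set of primes, or the complement of one. By contrast, the generic count with multiplicities does not depend on $K$ in the ordinary case. Taking for $\Sigma$ an encoding of Boolean satisfiability shows that it is NP-hard, over any fixed $K$, to decide whether $B$ occurs. For estimates on the largest multiplicity at a point of the torus, see \cite{Nik,BDF}.

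\section{Examples}\label{sec:ex}

\subsection{Multiple Roots in the Torus}
Let $p>0$, $E_1=E_2=\{\bO,\hat e_1,p\hat e_2,p\hat e_3\}$, and $E_3=\{\bO,\hat e_1,\hat e_2,\hat e_3\}$. The mixed volume is $p^2$. The supports generate $\Z^3$, and none of the three generic polynomials is a $p$th power. Nevertheless, every determinant in corollary \ref{cor:bern} is divisible by $p$, and $\det(\hat e_1,p\hat e_2,\hat e_3)=p$. So there are generically $p$ roots, each of multiplicity $p$. To check this, eliminate $x_1$ from the first two equations. The result is the $p$th power of a linear polynomial.

\subsection{An Example of Rojas}
In \cite[section 3.3]{Roj} the supports are
\begin{align*}
E_1&=\{(0,2),(0,4),(1,5),(2,5),(2,7),(4,8)\},\\
E_2&=\{(1,0),(2,0),(1,1),(2,1),(6,2),(6,3),(7,3),(9,5)\}.
\end{align*}
All four sets $J=\{1,2\},\{2\},\{1\},\emptyset$ are active. Their triples $(\cM_J,g(\cA_J),\mu_J)$ are $(32,1,1)$, $(2,2,1)$, $(1,1,2)$, and $(1,1,2)$. We recover the bound $32+2+2+2=38$ found there. We also learn that the largest number of distinct isolated roots in $K^2$ is $36$ if $p\neq2$, and $35$ if $p=2$.

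\subsection{A Gradient System}\label{sub:grad}
Let $p>0$, let $h>p+2$ be prime to $p$, and consider the gradient of
\[ f=c_1x^{p+1}y+c_2xy^{p+1}+c_3x^h+c_4y^h. \]
On the torus the vectors are $v_1=v_2=(1,1)$, $v_3=(h,0)$, and $v_4=(0,h)$. So $\Delta_1$ is the Newton polygon, and $\Delta_2$ is the convex hull of the five sums $a_i+a_j$, $i<j$, other than $a_1+a_2$. We find
\[ \cM(\Delta_1,\Delta_1)=h^2-2h-p^2-2p,\qquad \cM(\Delta_1,\Delta_2)=2h^2-ph-4h-p^2-2p, \]
and so $\cM_{\{1,2\}}=h(h-p-2)$. The circuit chain $(\{1,2\},\{3,4\})$ has determinant $0$. The other two, $(\{1,3,4\},\{2\})$ and $(\{2,3,4\},\{1\})$, have determinant $\pm h(h-p-2)$. So for generic $c$ the multiplicity of each critical point in the torus is the $p$-part of $h-p-2$.

Since $r_{\{1\}}=r_{\{2\}}=2$, the only other critical point is $\bO$. B\'ezout's Theorem gives $(h-1)^2$ critical points in all, so the least Milnor number is
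\[ \mu_\emptyset=(h-1)^2-h(h-p-2)=hp+1. \]
This is unbounded as $h$ grows. The Newton number and the bound from independent coefficients are both $(p+1)^2$.

\section{Background and Terminology}\label{sec:back}

\subsection{Algebraic Geometry}
We use the following standard facts.
\begin{itemize}
\item[(A1)] For a dominant morphism $Y\to Y'$ of irreducible varieties, every component of every fiber has dimension at least $\dim Y-\dim Y'$. If $\dim Y=\dim Y'$, a generic fiber has length $[K(Y):K(Y')]$, and its number of points is the separable degree.
\item[(A2)] A system of $m$ polynomials of degree at most $d$ in $m$ variables has at most $d^m$ isolated roots, with multiplicity. If its forms of degree $d$ have no common zero but $\bO$, all roots are isolated and there are exactly $d^m$ \cite[sections 8.4, 12.3]{FulI}.
\item[(A3)] If a section of a rank $r$ bundle $\cE$ on a smooth complete $r$-dimensional variety has finite zero scheme, that scheme has length $\deg c_r(\cE)$ \cite[section 14.1]{FulI}.
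\item[(A4)] Let $\cT$ be a smooth complete toric variety of dimension $r$. If its fan refines the normal fan of a lattice polytope $P$, the monomials at the vertices of $P$ generate a line bundle $\cO(P)$. For $r$ such polytopes, $\deg\prod_i c_1(\cO(P_i))=\cM(P_1,\ldots,P_r)$ \cite{Dan}, \cite[section 5.4]{FulT}.
\item[(A5)] Let $Y$ be separated and of finite type over a henselian local ring $R$, and let $z$ be an isolated point of the closed fiber. Then $\spec\cO_{Y,z}$ is finite over $R$, and is open and closed in $Y$ \cite[18.5.11]{EGA}.
\end{itemize}

\subsection{Symbols}
The Milnor ring $\KM_*(\F)$ of a field $\F$ is the tensor algebra of the group $\F^*$ modulo the relations $f\otimes(1-f)=0$ for $f\neq0,1$. The class of $f_1\otimes\cdots\otimes f_d$ is the \emph{symbol} $\{f_1,\ldots,f_d\}$.
\begin{itemize}
\item[(K1)] The ring is graded commutative, $\{f,f\}=\{f,-1\}$, and $\{f_1,\ldots,f_s\}=0$ whenever $f_1+\cdots+f_s=1$ \cite[section 1]{Mil}.
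\item[(K2)] For a finite extension $\F'/\F$ there is a norm homomorphism $\mathrm{N}:\KM_d(\F')\to\KM_d(\F)$. Its composite with the natural map $\KM_d(\F)\to\KM_d(\F')$ is multiplication by $[\F':\F]$ \cite[Chap.~7]{GS}.
\item[(K3)] If $\F$ has characteristic $p>0$, then $\KM_d(\F)$ has no $p$-torsion. This is Izhboldin's Theorem \cite{Izh}, \cite[Chap.~9]{GS}.
\end{itemize}

\section{Roots at Toric Infinity and Roots in a Single Orbit}
Let $\cA$ be a configuration with exponents in $\Z^r$. Put $V:=\spn\{v_j\}$, $T:=(K^*)^r$, and
\[ X^\circ(\cA):=\Big\{(c,x)\in K^N\times T \ \Big|\ \sum_j c_jx^{a_j}v_j=0\Big\}. \]
Let $L\subseteq K^N$ be the space of linear relations among the $v_j$. The substitution $u_j=c_jx^{a_j}$ identifies the scheme $X^\circ(\cA)$ with $L\times T$. So it is smooth and irreducible, of dimension $N+r-\dim V$. We now study its projection to $K^N$.

\subsection{A Vector Bundle Version of Bernshtein's Theorem}
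The bundle used below comes from \cite{KKS}, and in characteristic $0$ part (2) of the next theorem is in \cite{Est,KKS}. We include a proof valid in all characteristics.

\begin{thm}\label{thm:toric}
\begin{enumerate}
\item The fiber over $c$ of the closure of $X^\circ(\cA)$ in $K^N\times(\Pro^1_K)^r$ consists of the limits $\lim_{t\to0}t^w\zeta$ for which $(w,\zeta)\in\Z^r\times T$ satisfies \eqref{eq:init}, with the superscripts $J$ omitted.
\item If $\cA$ is square, then $X^\circ(\cA)\to K^N$ has degree $\cM(\cA)$. Here a map which is not dominant has degree $0$.
\end{enumerate}
\end{thm}

\begin{proof}
Choose a smooth complete fan such that no coordinate of $w$, and no form $w\cdot(a_j-a_k)$, changes sign on any cone. Its toric variety $\cT$ maps onto $(\Pro^1_K)^r$. Let $\cE$ be the $\cO_\cT$-submodule of $V\otimes K(T)$ generated by the $x^{a_j}v_j$.

Fix a cone $\sigma$ and a lattice point $w$ in its relative interior. If $w\cdot a_j\leq w\cdot a_k$, then $x^{a_k-a_j}$ is regular on the chart $U_\sigma$. Choose a basis $(v_j)_{j\in G}$ of $V$ greedily, in order of increasing $w\cdot a_j$. Then $v_k=\sum_{j\in G}\lambda_{jk}v_j$, with $\lambda_{jk}=0$ unless $w\cdot a_j\leq w\cdot a_k$. Since
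\[ x^{a_k}v_k=\sum_{j\in G}\lambda_{jk}\,x^{a_k-a_j}\,(x^{a_j}v_j), \]
the sheaf $\cE$ is free on $U_\sigma$ with basis $(x^{a_j}v_j)_{j\in G}$. At the point $\lim_{t\to0}t^w\zeta$ of $\cT$, the $j$th coordinate of the section $\sum_kc_kx^{a_k}v_k$ is
\[ \zeta^{-a_j}\sum_{k\,:\,w\cdot a_k=w\cdot a_j}\lambda_{jk}c_k\zeta^{a_k}. \]
These coordinates all vanish if and only if \eqref{eq:init} holds. Every point of $\cT$ is such a limit, for some $\sigma$, $w$, and $\zeta$.

The kernel $\widetilde X\subseteq K^N\times\cT$ of the surjection $\cO_\cT^N\to\cE$ is a vector bundle over $\cT$. So it is irreducible, and contains $X^\circ(\cA)$ as a dense open set. Its image under the proper map to $K^N\times(\Pro^1_K)^r$ is therefore the closure of $X^\circ(\cA)$. This proves (1).

For (2), facts (A1) and (A3) show that the degree is $\deg c_r(\cE)$. Choose generic linear forms $\phi_1,\ldots,\phi_r$ on $V$. Then for each $i$ the map $\pi_i=(\phi_1,\ldots,\phi_i)$ sends any $i$ independent vectors among the $v_j$ to a basis of $K^i$. Let $\cE_i$ be the bundle constructed as above from the pairs $(\pi_iv_j,a_j)$. Forgetting the last coordinate gives surjections
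\[ \cE\cong\cE_r\to\cE_{r-1}\to\cdots\to\cE_0=0, \]
whose kernels are the line bundles $\det\cE_i\otimes(\det\cE_{i-1})^{-1}$. By the choice of the $\phi_i$, the bundle $\det\cE_i$ is generated by the monomials $x^{a_{j_1}+\cdots+a_{j_i}}$ with $v_{j_1},\ldots,v_{j_i}$ independent. So $\det\cE_i=\cO(\Delta_i)$. The Whitney formula and (A4) now give $\deg c_r(\cE)=\cM(\cA)$.
\end{proof}

\subsection{The Flag Theorem}\label{sub:flag}
In this subsection $p>0$. We first detect the inseparable degree by the divisibility of a symbol. This step is a short consequence of (K2) and (K3), and may well be known.

\begin{lemma}\label{lemma:symbol}
Let $f_1,\ldots,f_d$ be algebraically independent over $K$. Let $\F$ be a finite extension of $K(f_1,\ldots,f_d)$ with inseparable degree $q$, and let $Q$ be a power of $p$. Then $\{f_1,\ldots,f_d\}\in Q\,\KM_d(\F)$ if and only if $Q$ divides $q$.
\end{lemma}

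\begin{proof}
Let $\F_s$ be the separable closure of $K(f_1,\ldots,f_d)$ in $\F$. Write $\sigma$ and $\sigma_s$ for the symbol over $\F$ and over $\F_s$. Choose $e$ with $\F\subseteq\F':=\F_s^{1/p^e}$. Since $K$ is perfect, $[\F':\F_s]=p^{ed}$, and so $[\F':\F]=p^{ed}/q$. Over $\F'$ the symbol equals $p^{ed}\tau$, where $\tau=\{f_1^{1/p^e},\ldots,f_d^{1/p^e}\}$. Taking norms to $\F$ gives $(p^{ed}/q)\sigma=p^{ed}\,\mathrm{N}\tau$. By (K3), $\sigma=q\,\mathrm{N}\tau$.

It remains to exclude an equation $\sigma=pq\,\xi$. Taking norms to $\F_s$ would give $q\sigma_s=pq\,\mathrm{N}\xi$, and then $\sigma_s=p\,\mathrm{N}\xi$ by (K3). The homomorphism
\[ \KM_d(\F_s)\to\Omega^d_{\F_s/K},\qquad \{h_1,\ldots,h_d\}\mapsto \frac{dh_1}{h_1}\wedge\cdots\wedge\frac{dh_d}{h_d} \]
kills all multiples of $p$. But it does not kill $\sigma_s$, because the $f_i$ form a separating transcendence basis of $\F_s$.
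\end{proof}

Now let $\ell_1,\ldots,\ell_m$ be nonzero linear forms spanning the dual of a $d$-dimensional $K$-vector space $\Lambda$. A \emph{flag} $S$ is a chain $0=S_0\subset S_1\subset\cdots\subset S_d=\Lambda^*$ in which $S_h$ has dimension $h$ and is spanned by some of the $\ell_j$. The \emph{level} of $\ell_j$ is the least $h$ with $\ell_j\in S_h$.

\begin{flagthm}
Let $f_i=\prod_j\ell_j^{e_{ij}}$, with $i\in[1..d]$ and $e_{ij}\in\Z$, be algebraically independent. For a flag $S$, let $D_S$ be the determinant of the $d\times d$ matrix whose $(i,h)$ entry is the sum of the $e_{ij}$ over the forms $\ell_j$ of level $h$. Then the inseparable degree of $K(\Lambda)$ over $K(f_1,\ldots,f_d)$ is the largest power of $p$ dividing every $D_S$.
\end{flagthm}

When $m=d$ this is the familiar statement about monomial maps; compare \cite{Car}. The straightening argument in the proof is the standard one for Orlik--Solomon algebras \cite[Chap.~3]{OT}.

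\begin{proof}
Put $\F=K(\Lambda)$ and $\sigma=\{f_1,\ldots,f_d\}$, and let $Q$ be a power of $p$. By lemma \ref{lemma:symbol}, it suffices to show that $\sigma\in Q\,\KM_d(\F)$ if and only if $Q$ divides every $D_S$.

Given $S$, choose coordinates with $S_h=\spn\{t_1,\ldots,t_h\}$, and order monomials lexicographically with $t_d>\cdots>t_1$. The leading exponent defines a homomorphism $\nu:\F^*\to\Z^d$, which sends each form of level $h$ to $\hat e_h$. For $f\neq0,1$, one of the vectors $\nu(f)$, $\nu(1-f)$, and $\nu(f)-\nu(1-f)$ is zero. Hence
\[ \partial_S\{h_1,\ldots,h_d\}:=\det(\nu(h_1),\ldots,\nu(h_d)) \]
defines a homomorphism $\KM_d(\F)\to\Z$, and $\partial_S\sigma=D_S$. This proves one implication.

For the other, we work in $\KM_*(\F)/Q$. Every element of $K^*$ is a $Q$th power. So by (K1) symbols are alternating, and are unchanged when an entry is multiplied by a constant. For a set $B$ of indices, let $\ell_B$ be the symbol of the corresponding forms in increasing order.

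Suppose $j_0<j_1<\cdots<j_s$ index a minimally dependent set of forms. We call $\{j_1,\ldots,j_s\}$ a \emph{broken circuit}. After scaling, $\ell_{j_0}=\ell_{j_1}+\cdots+\ell_{j_s}$, so (K1) gives
\[ \{\ell_{j_1}/\ell_{j_0},\ldots,\ell_{j_s}/\ell_{j_0}\}=0. \]
Expanding, we can write the symbol of the broken circuit as a signed sum of symbols in which one index is replaced by $j_0$. This lowers the sum of the indices. After finitely many such steps we reach $\sigma=\sum_B m_B\ell_B$ with $m_B\in\Z$, where $B$ runs over the $d$-element sets containing no broken circuit. Each such $B$ indexes a basis of $\Lambda^*$.

Suppose $\sigma\neq0$ modulo $Q$. Among the sets with $Q\nmid m_B$, choose $B=\{\beta_1>\cdots>\beta_d\}$ with the largest sum. Let $S$ be the flag with $S_h=\spn\{\ell_{\beta_1},\ldots,\ell_{\beta_h}\}$. No $\ell_j$ with $j<\beta_h$ lies in $S_h$, since otherwise $B$ would contain a broken circuit. If $\partial_S\ell_{B'}\neq0$, then $B'$ has exactly one form of each level $h$, and the index of that form is at least $\beta_h$. So either $B'=B$, or $B'$ has a larger sum and $Q$ divides $m_{B'}$. Since $\partial_S\ell_B=\pm1$, we get $D_S\equiv\pm m_B\not\equiv0\pmod Q$.
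\end{proof}

\begin{cor}\label{cor:insep}
If $\cA$ is square and $\cM(\cA)>0$, then $X^\circ(\cA)\to K^N$ has inseparable degree $q(\cA)$.
\end{cor}

\begin{proof}
On $L\times T$ the map is given by $c_j=u_jx^{-a_j}$. It is dominant by theorem \ref{thm:toric}, so no $u_j$ vanishes identically on $L$. Apply the Flag Theorem to $\Lambda=L\oplus K^r$, with the forms $u_j$ and $x_k$. A flag is an interleaving of a flag for the $u_j$ in $L^*$ with a flag for the $x_k$.

By taking annihilators, flags for the $u_j$ correspond to chains $0=L_0\subset\cdots\subset L_{N-r}=L$, where $L_i$ has dimension $i$ and is cut out of $L$ by coordinates. Let $C_i$ be the set of $j$ such that $u_j$ vanishes on $L_{i-1}$ but not on $L_i$. The $C_i$ are the level sets, and $L_i$ is the space of relations supported in $C_1\cup\cdots\cup C_i$. So $L_i/L_{i-1}$ is the space of relations among the $v_j$ with $j\in C_i$, modulo the earlier blocks. It is spanned by one relation with full support, which means that $(C_i)$ is a circuit chain. Conversely, the relations supported in $C_1\cup\cdots\cup C_i$ form such a chain $(L_i)$ for any circuit chain.

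Up to the order of its columns, the matrix defining $D_S$ has the row $(\hat e_i,-a_j)$ for each $j\in C_i$. Subtract the row of $j_i$ from the other rows of its block. Up to sign, $D_S$ is then the determinant of definition \ref{dfn:conf}.
\end{proof}

\section{Proofs of the Main Results}

\subsection{The Incidence Scheme}
Let $X\subseteq K^N\times K^n$ be the scheme defined by the $n$ equations $\Phi(x)c=0$. For $x\in O_J$ we have
\[ \Phi(x)=\diag(x^{-b^J_i})\,\Phi(1_J)\,\diag(x^{a^J_j}), \]
where $b_i^J$ is the projection of $b_i$ to $\Z^J$. So the part of $X$ over $O_J$ is $X^\circ(\cA_J)$. Let $X_J$ be its closure in $X$, and $\overline X_J$ its closure in $K^N\times(\Pro^1_K)^n$. These are irreducible of dimension $N+|J|-r_J$. By theorem \ref{thm:toric}, the fiber of $\overline X_J$ over $c$ is $Z_J(c)$.

\begin{lemma}\label{lemma:trans}
If $r_J=|J|$, the local ring of $X$ at the generic point of $X_J$ has length $\mu_J$. In particular, $X_J$ is an irreducible component of $X$ if and only if $\mu_J<\infty$.
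\end{lemma}

\begin{proof}
For $J=[1..n]$ this holds because $X$ is smooth over the torus. Otherwise we use the notation of definition \ref{dfn:mu}, and work on the open set where $x_k\neq0$ for all $k\in J$. Multiply the $i$th equation by $x^{b_i^J}$, and take the $c_jx^{a_j^J}$ as new coordinates, split into blocks $(c'',c')$. The equations become
\[ Ac''+Bc'=0,\qquad Cc''+Dc'=0. \]
The first block solves for $c''$, and the second then reads $\Psi c'=0$. Since $\Psi(\bO)=0$, the variety $X_J$ is given here by $y=\bO$. So the length in question is the multiplicity $\ell\leq\infty$ of $y=\bO$ as a root of $G:=\Psi c'$, where $c'$ is a vector of indeterminates. This multiplicity does not change under extension of the coefficient field.

Let $G^+$ be the system given by $\Psi^+$, again with indeterminate coefficients, and let $\ell^+$ be its multiplicity at $\bO$. Since $\delta>d$, the top degree forms of $G^+$ are generic linear combinations of $y_1^\delta,\ldots,y_m^\delta$. By (A2), $G^+$ has $\delta^m$ roots. On every orbit other than $\{\bO\}$ the matrix $\Psi^+$ has rank $m$. By the dimension formula above, all nonzero roots of $G^+$ therefore lie in the torus. Theorem \ref{thm:toric} now gives $\ell^+=\delta^m-\cM(\cA^+)$.

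Let $\mathfrak m$ be the maximal ideal at $\bO$. The systems $G$ and $G^+$ agree modulo $\mathfrak m^\delta$. An ideal $I$ of the local ring with colength less than $\delta$ contains $\mathfrak m^{\delta-1}$, so that $\mathfrak m^\delta\subseteq\mathfrak mI$. By Nakayama's Lemma, if either $\ell$ or $\ell^+$ is less than $\delta$, then $G$ and $G^+$ generate the same ideal and $\ell=\ell^+$. Finally, if $\ell$ is finite then $\ell\leq d^m<\delta$ by (A2). So $\ell=\mu_J$ in all cases.
\end{proof}

\begin{lemma}\label{lemma:comp}
Every irreducible component of $X$ is an $X_J$ with $J$ active or degenerate, and every active $J$ gives a component. If $J$ is degenerate and $(c,z)\in X_J$, then $z$ is not an isolated root of $F_c$.
\end{lemma}

\begin{proof}
The $X_J$ cover $X$, so each component is one of them. As $X$ is defined by $n$ equations, each component has dimension at least $N$, which means $r_J\leq|J|$. The first sentence now follows from lemma \ref{lemma:trans}. If $J$ is degenerate, then either $\dim X_J>N$, or $\dim X_J=N$ and $X_J$ does not dominate $K^N$. In both cases (A1) shows that no point of $X_J$ is isolated in its fiber.
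\end{proof}

\begin{rem}\label{rem:rank}
Let $r_J=|J|$. If $X_J$ is not a component, it lies in some $X_{J'}$ of larger dimension, and then $J'\supseteq J$ and $r_{J'}<|J'|$. Conversely, suppose that such a $J'$ exists and that all $b_i=\bO$. On the subspace $\overline{O_{J'}}$, every $F_c$ takes values in the span of the $v_j^{J'}$. So the part of $X$ over this subspace is defined by $r_{J'}$ equations, and all its components have dimension greater than $N$. Hence $X_J$ is not a component. This proves the first claim of remark \ref{rem:ordinary}.
\end{rem}

\subsection{Specialization and Main Theorems 1 and 2}
Let $\Bbbk$ be the function field of $K^N$. By a \emph{generic root} we mean an isolated point of the geometric generic fiber $X_{\overline\Bbbk}$. These points lie over the generic points of the $N$-dimensional components of $X$ which dominate $K^N$. By lemma \ref{lemma:comp} and theorem \ref{thm:toric}, those components are the $X_J$ with $J$ active.

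For active $J$, the local ring of $X$ at the generic point of $X_J$ has length $\mu_J$. Its residue field has degree $\cM_J$ over $\Bbbk$ by theorem \ref{thm:toric}. The inseparable degree is $q_J$, by corollary \ref{cor:insep} if $p>0$ and trivially if $p=0$. Over $\overline\Bbbk$ we thus get $\cM_J/q_J$ conjugate points of total length $\cM_J\mu_J$. In other words:
\begin{equation}\label{eq:gen}
\text{$O_J$ contains $\cM_J/q_J$ generic roots, each of multiplicity $q_J\mu_J$.}
\end{equation}

Now fix $c\in K^N$, and let $R$ be the henselization of the local ring of $K^N$ at $c$. It is a regular local ring of dimension $N$. Its fraction field is algebraic over $\Bbbk$, and we embed it in $\overline\Bbbk$. Each generic root then defines a point of $(\Pro^1_R)^n$. We say that the root \emph{specializes} to $z\in(\Pro^1_K)^n$ if $z$, regarded as a point of the closed fiber, lies in the closure of this point.

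\begin{lemma}\label{lemma:spec}
\begin{enumerate}
\item Let $J$ be active. Every generic root in $O_J$ has a specialization, and the set of all these specializations is $Z_J(c)$.
\item Let $z$ be an isolated root of $F_c$. Its multiplicity is the sum of the multiplicities of the generic roots specializing to $z$. These roots specialize to no other point.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $Y$ be the base change of $\overline X_J$ to $R$. The points of its generic fiber are those defined by the generic roots in $O_J$, and its closed fiber is $Z_J(c)$. Since $Y$ is proper over $R$, the closure of any of its points meets the closed fiber. Since $Y\to\overline X_J$ is flat, every point of $Y$ is in the closure of a point lying over the generic point of $\overline X_J$. Such a point is in the generic fiber of $Y$, because $R$ is a domain algebraic over $K[c_1,\ldots,c_N]$.

(2) By (A5), $Y_z:=\spec\cO_{X_R,z}$ is open in $X_R$ and finite over $R$. In particular it is closed in $(\Pro^1_R)^n$. So the generic roots specializing to $z$ are exactly the points of the geometric generic fiber of $Y_z$, and they have no other specialization. The ring $\cO_{X_R,z}$ has dimension at most $N$, and is the quotient of a regular local ring of dimension $N+n$ by $n$ elements. So it is Cohen--Macaulay of dimension $N$, and hence free over the regular ring $R$. Its closed fiber and its geometric generic fiber therefore have the same length.
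\end{proof}

\begin{proof}[Proof of Main Theorem 1]
For active $J$, every proper closed subset of $\overline X_J$ has dimension less than $N$. So for generic $c$, the set $Z_J(c)$ lies in $O_J$, and $\{c\}\times Z_J(c)$ meets no component of $X$ other than $X_J$. By (A1) we may also assume that $Z_J(c)$ has $\cM_J/q_J$ points. By lemma \ref{lemma:comp}, the isolated roots of $F_c$ are then exactly the points of the sets $Z_J(c)$ with $J$ active, and $Z_J(c)$ is the set of all roots in $O_J$.

By lemma \ref{lemma:spec}, each point of $Z_J(c)$ is the specialization of at least one generic root. Such a root lies in $O_J$, and specializes to no other point. By \eqref{eq:gen} the two sets have the same size, so each point comes from exactly one generic root. Its multiplicity is therefore $q_J\mu_J$. This proves the statements about generic $c$.

Now let $W$ be open and let $c$ be arbitrary. If a generic root in $O_J$ specializes to a point of $W$, then the closure of $O_J$ meets $W$, and so $O_J\subseteq W$. Lemma \ref{lemma:spec}(2) thus assigns to the isolated roots of $F_c$ in $W$ pairwise disjoint nonempty sets of generic roots in $W$. The total multiplicity of each set is the multiplicity of the corresponding root. Both upper bounds follow from \eqref{eq:gen}.
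\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bern}]
Take $W=(K^*)^n$. The bundle $\cE$ in the proof of theorem \ref{thm:toric} is the direct sum of the $\cO(\conv(E_i))$, so $\cM_{[1..n]}=\cM(E)$. The $v_j$ are standard basis vectors. So a block of a circuit chain is either two terms of an equation not met before, or one term of an equation already met. The determinants of circuit chains are thus the determinants in the statement with $e_i\neq e_i'$ for all $i$. The remaining ones are zero.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:milnor}]
Let the columns of $\Phi$ be the gradients of the $x^a$ with $a\in E_0$. Then $r_\emptyset=0$, and for $J=\emptyset$ we have $\Psi=\Phi$, $\cA^+=\cA$, and $\cM_\emptyset=q_\emptyset=1$. If $\mu_\emptyset$ is finite, it is the generic Milnor number by Main Theorem 1. Conversely, suppose $\bO$ is an isolated root of some $F_c$. By lemma \ref{lemma:comp}, every component of $X$ through $(c,\bO)$ has dimension $N$. So $X_\emptyset=K^N\times\{\bO\}$ is one of them, and $\mu_\emptyset$ is finite. By lemma \ref{lemma:spec}(2), the multiplicity of $\bO$ is at least $\mu_\emptyset$.
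\end{proof}

\begin{proof}[Proof of Main Theorem 2]
Let $Z$ be the union of the $Z_J(c)$ over the active $J$ with $O_J\subseteq W$. By the proof of Main Theorem 1, the bound is attained if and only if every generic root in $W$ specializes to an isolated root of $F_c$ in $W$. By lemma \ref{lemma:spec}, this is equivalent to
\[ \star:\quad\text{every point of $Z$ is an isolated root of $F_c$ lying in $W$.} \]
Clearly $\star$ implies (a), and it implies (b) by lemma \ref{lemma:comp}.

Conversely, assume (a) and (b). Then $Z$ is closed in $(\Pro^1_K)^n$ and contained in $K^n$, so it is finite. Let $z\in Z$. By (b) and lemma \ref{lemma:comp}, every component of $X$ through $(c,z)$ is an $X_I$ with $I$ active. Since $z\in W$ and $W$ is open, $O_I\subseteq W$. So near $z$ the zero set of $F_c$ is contained in the finite set $Z$. This proves $\star$.
\end{proof}

\subsection{Encoding Equations and Main Theorem 3}
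As in von Staudt's classical constructions, we encode one addition or multiplication at a time.

\begin{proof}[Proof of Main Theorem 3]
Introduce a new unknown for each intermediate result, and build constants and powers by repeated doubling and squaring. This turns $\Sigma$ into a system in unknowns $X_0,\ldots,X_m$ consisting of $X_0=1$, some number $s$ of equations $X_i+X_j=X_k$, and some number $s'$ of equations $X_iX_j=X_k$. Indices may repeat, so that $X_i=0$ is written as $X_i+X_i=X_i$. Put $X_i=\xi_i/\xi_0$. Then $\Sigma$ is solvable over $K$ if and only if some $\xi\in K^{m+1}$ satisfies a list of $1+s+s'$ conditions $\rho$, of the kinds shown in the first column below.
\[
\begin{array}{c|c|c|c}
\text{condition }\rho&\text{monomials of }R_\rho&e_\rho&P_\rho\\ \hline
\xi_0\neq0& t^2,\ \ ty_0&2&\alpha u_0+\beta\\
\xi_i+\xi_j=\xi_k& t^3y_k,\ \ ty_iy_jy_*,\ \ t^2y_iy_jy_ky_*&4&\alpha u_iu_ju_*+\beta u_k+\gamma t^2\\
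\xi_i\xi_j=\xi_k\xi_0& t^3y_ky_0,\ \ t^2y_iy_jy_*,\ \ ty_iy_jy_ky_0y_*&5&\alpha u_iu_ju_*+\beta u_ku_0+\gamma t
\end{array}
\]
Our variables are $t,y_0,\ldots,y_m,y_*$, and one variable $z_\rho$ for each condition. The supports $E$ are given by the following sets of monomials, one set for each equation:
\begin{itemize}
\item $\{y_i,\ ty_i,\ t\}$ for each $i=0,\ldots,m$, and $\{y_*,\ t^3y_*,\ t\}$;
\item $z_\rho$ together with the monomials of $R_\rho$, for each $\rho$;
\item the single monomial $t\prod_\rho z_\rho$.
\end{itemize}
This is a square system. Here $R_\rho$ denotes the part of the equation for $\rho$ which does not involve $z_\rho$. Put $B:=4+7s+8s'$.

Suppose $\bO$ is an isolated root of a system with support contained in $E$. Apart from the monomials $y_i$, $y_*$, and $z_\rho$, every monomial is divisible by $t$. If one of these exceptional monomials had coefficient $0$, the corresponding coordinate axis would consist of roots. So all their coefficients are nonzero. The last equation is also nonzero, since $n-1$ equations have no isolated root. All equations but the last therefore define a smooth curve near $\bO$, with parameter $t$:
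\[ y_i=\frac{\lambda_it}{u_i},\quad u_i=1+\xi_it,\qquad y_*=\frac{\lambda_*t}{u_*},\quad u_*=1+\xi_*t^3, \]
and each $z_\rho$ is a nonzero constant times $R_\rho$. The constants $\lambda_i,\xi_i,\lambda_*,\xi_*$ can be arbitrary elements of $K$.

On this curve, $R_\rho$ is a unit times $t^{e_\rho}P_\rho$, with $e_\rho$ and $P_\rho$ as in the table. The scalars $\alpha,\beta,\gamma$ are the coefficients of $R_\rho$ multiplied by products of $\lambda$'s. When no $\lambda$ vanishes they can be chosen freely, and independently for different $\rho$. The multiplicity of $\bO$ is the order of the last equation along the curve, which is
\[ 1+\sum_\rho(e_\rho+\ord_tP_\rho). \]
In particular, no $P_\rho$ is zero.

In the first row of the table, $\ord_tP_\rho\leq1$, and equality can be arranged if and only if $\xi_0\neq0$. In the other two rows, the coefficient of $t^3$ in $P_\rho$ is $\alpha\xi_*$, and if it vanishes then $\deg P_\rho\leq2$. So $\ord_tP_\rho\leq3$. Equality forces $\alpha\xi_*\neq0$ and $\beta=-\alpha$. In the second row the coefficient of $t$ is then $\alpha(\xi_i+\xi_j-\xi_k)$. In the third row the coefficient of $t^2$ is then $\alpha(\xi_i\xi_j-\xi_k\xi_0)$. So equality forces the condition $\rho$. Conversely, if $\rho$ holds, take $\xi_*=\alpha=1$ and $\beta=-1$, and choose $\gamma$ to cancel the one remaining term of degree less than $3$.

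The multiplicity is therefore at most $1+3+7s+8s'=B$. It can equal $B$ if and only if some $\xi$ satisfies all the conditions. This proves (2) and (3).

For (1), let the coefficients be generic. Then no $u_i$ or $u_*$ vanishes at a root, so each root is determined by its coordinate $t$. This coordinate is a zero of the nonzero polynomial $t\prod_\rho P_\rho$.
\end{proof}

\begin{thebibliography}{Mon21}

\bibitem[Ber]{Ber} D. N. Bernshtein, \emph{The number of roots of a system of equations}, Funct. Anal. Appl. 9 (1975), 183--185.

\bibitem[BDF]{BDF} F. Bihan, A. Dickenstein, and J. Forsg{\aa}rd, \emph{Sparse systems with high local multiplicity}, arXiv:2402.08410.

\bibitem[Car]{Car} D. Cartwright, \emph{Construction of the Lindstr\"om valuation of an algebraic extension}, arXiv:1704.08671.

\bibitem[Che]{Che} C. Checa, \emph{Toric vector bundles and the number of zeros of vertical systems}, arXiv:2608.27019.

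\bibitem[Dan]{Dan} V. I. Danilov, \emph{The geometry of toric varieties}, Russian Math. Surveys 33 (1978), no.~2, 97--154.

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, quatri\`eme partie}, Publ. Math. IH\'ES 32 (1967).

\bibitem[Est]{Est} A. Esterov, \emph{Engineered complete intersections: slightly degenerate Bernstein--Kouchnirenko--Khovanskii}, arXiv:2401.12099.

\bibitem[FHP]{FHP} E. Feliu, O. Henriksson, and B. Pascual-Escudero, \emph{Generic consistency and nondegeneracy of vertically parametrized systems}, arXiv:2304.02302.

\bibitem[Ful84]{FulI} W. Fulton, \emph{Intersection Theory}, Springer, 1984.

\bibitem[Ful93]{FulT} W. Fulton, \emph{Introduction to Toric Varieties}, Princeton University Press, 1993.

\bibitem[GS]{GS} P. Gille and T. Szamuely, \emph{Central Simple Algebras and Galois Cohomology}, 2nd ed., Cambridge University Press, 2017.

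\bibitem[HR]{HR} P. A. Helminck and Y. Ren, \emph{Generic root counts and flatness in tropical geometry}, arXiv:2206.07838.

\bibitem[HJS]{HJS} M. I. Herrero, G. Jeronimo, and J. Sabia, \emph{On the multiplicity of isolated roots of sparse polynomial systems}, arXiv:1709.06624.

\bibitem[HS]{HS} B. Huber and B. Sturmfels, \emph{Bernstein's theorem in affine space}, Discrete Comput. Geom. 17 (1997), 137--141.

\bibitem[Izh]{Izh} O. Izhboldin, \emph{On $p$-torsion in $K^M_*$ for fields of characteristic $p$}, in Algebraic $K$-theory, Adv. Soviet Math. 4, Amer. Math. Soc., 1991, 129--144.

\bibitem[KKS]{KKS} K. Kaveh, A. Khovanskii, and H. Spink, \emph{Vector-valued Laurent polynomial equations, toric vector bundles and matroids}, arXiv:2507.09793.

\bibitem[Kho]{Kho} A. G. Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. 12 (1978), 38--46.

\bibitem[Kus]{Kou} A. G. Kushnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. 32 (1976), 1--31.

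\bibitem[Mil]{Mil} J. Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. 9 (1970), 318--344.

\bibitem[Mon16]{Mon16} P. Mondal, \emph{Intersection multiplicity, Milnor number and Bernstein's theorem}, arXiv:1607.04860.

\bibitem[Mon21]{Mon21} P. Mondal, \emph{How Many Zeroes? Counting Solutions of Systems of Polynomials via Toric Geometry at Infinity}, Springer, 2021; arXiv:1806.05346.

\bibitem[Nik]{Nik} I. Nikitin, \emph{Bivariate systems of polynomial equations with roots of high multiplicity}, arXiv:1910.12541.

\bibitem[OT]{OT} P. Orlik and H. Terao, \emph{Arrangements of Hyperplanes}, Springer, 1992.

\bibitem[Roj]{Roj} J. M. Rojas, \emph{Toric intersection theory for affine root counting}, J. Pure Appl. Algebra 136 (1999), 67--100. We follow the numbering of arXiv:math/9606215, version dated October 27, 1996.

\end{thebibliography}

\end{document}
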